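\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title[Finiteness under the double rectangle condition]{A short proof of the finiteness of disk systems satisfying the double rectangle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koda--Takao, extending a theorem of Lustig--Moriah, proved that a Heegaard splitting has only finitely many pairs of disk systems satisfying the double rectangle condition.
We give a short proof.
A fixed disk system cuts each disk of such a pair into pieces arranged in a tree, and we bound the degree and the diameter of this tree.
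The result is an explicit bound on intersection numbers, from which the finiteness follows.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Heegaard splitting} $(\Sigma ,H,H^\ast )$ presents a closed, orientable $3$-manifold as the union of two handlebodies $H$ and $H^\ast $ meeting along their common boundary $\Sigma $.
As in \cite{Koda-Takao}, the genus $g$ of $\Sigma $ is at least two throughout.
A properly embedded disk in a handlebody is {\it essential} if its boundary is essential in $\Sigma $, and that boundary is then a {\it meridian}.
A {\it disk system} is a collection $\cD $ of disjoint essential disks, no two of them parallel, which cuts the handlebody into balls.
Disk systems $\cD $ of $H$ and $\cD ^\ast $ of $H^\ast $ form a {\it diagram} if their boundaries $\partial \cD $ and $\partial \cD ^\ast $ {\it intersect essentially}, that is, transversely and without bigons.
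This paper concerns two conditions on diagrams, which are recalled in Section~\ref{definitions}.

\subsection{Strong irreducibility}

A splitting is {\it strongly irreducible} if every meridian of $H$ meets every meridian of $H^\ast $.
The rectangle condition of Casson--Gordon (see \cite{Kobayashi}) certifies this property from a pair of maximal disk systems, namely those with $3g-3$ disks.
Koda--Takao extended the condition to all disk systems.
\begin{theorem}[{\cite[Theorem~1]{Koda-Takao}}]\label{irreducibility}
A Heegaard splitting that has a diagram satisfying the rectangle condition is strongly irreducible.
\end{theorem}
\noindent
We need both the statement and its proof, which we include in Subsection~\ref{proof_irreducibility}.

\subsection{Finiteness of disk systems and Goeritz groups}

One splitting can have infinitely many diagrams satisfying the rectangle condition \cite[Example~2.7]{Lustig-Moriah}.
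Lustig--Moriah \cite[Theorem~2.6]{Lustig-Moriah} showed, for maximal disk systems, that the stronger double rectangle condition leaves only finitely many.
The main theorem of Koda--Takao removes the maximality.
\begin{theorem}[{\cite[Theorem~2]{Koda-Takao}}]\label{finiteness}
Up to isotopies in the respective handlebodies, a Heegaard splitting has only finitely many pairs of disk systems whose diagrams satisfy the double rectangle condition.
\end{theorem}
\noindent
See \cite[Section~3]{Koda-Takao} for examples of such diagrams.
The theorem has a consequence for the {\it Goeritz group}, which we identify with the group of orientation-preserving mapping classes of $\Sigma $ that extend over both handlebodies.
\begin{corollary}[{\cite[Corollary~3]{Koda-Takao}}]\label{goeritz}
A Heegaard splitting that has a diagram satisfying the double rectangle condition has finite Goeritz group.
\end{corollary}
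\begin{proof}
The group acts on the finite, non-empty set of Theorem~\ref{finiteness}.
By fact (F2) of Section~\ref{proofs}, each element fixing the class of $(\cD ,\cD ^\ast )$ has a representative preserving the graph $\partial \cD \cup \partial \cD ^\ast $.
This graph cuts $\Sigma $ into disks, as noted at the end of Section~\ref{definitions}.
By the Alexander trick, the element is determined by the way its representative permutes the oriented edges.
Hence the stabilizer is finite, and so is the group.
\end{proof}

\subsection{A bound on intersection numbers}

Our purpose is to give a short proof of Theorem~\ref{finiteness}.
We deduce it from the following estimate, where $i$ denotes the geometric intersection number, summed over components.
\begin{theorem}\label{bound}
Let $\cE $ be a disk system of $H$, let $\gamma $ be a meridian of $H^\ast $, and put $n=i(\partial \cE ,\gamma )$.
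If $(\cD ,\cD ^\ast )$ satisfies the double rectangle condition, then
\begin{equation*}
i(\partial D,\partial \cE )\leq 2(4n)^{2n}\qquad \text{for every }D\in \cD .
\end{equation*}
\end{theorem}
\noindent
See Subsection~\ref{proof_bound} for the proof, and Subsection~\ref{proof_finiteness} for the deduction.
The idea is to sort the arcs of $\cD \cap \cE $ into at most $2n$ parallel families in $\cE $.
In the tree dual to the arcs lying in $D$, one family supplies at most two edges at a vertex and at most two edges along a path.
This bounds the size of the tree.

The proof in \cite{Koda-Takao}, which follows the plan of \cite{Lustig-Moriah}, reconstructs $\cD $ from its pieces.
It bounds twisting numbers, classifies arcs, disk pieces and $3$-dimensional parts up to isotopy, and then controls the number and the areas of peripheral subdisks, the latter by a disk pushing procedure.
We need none of these steps.
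We do retain the local observations of those papers, and prove them again here.
Lemma~\ref{implication} is \cite[Lemma~8]{Koda-Takao}, and Lemma~\ref{one_side} isolates the argument common to \cite[Lemmas~7 and~14]{Koda-Takao}.
Lemma~\ref{gap} and Lemma~\ref{stack}~(1) correspond to the claims in \cite[Lemma~10]{Koda-Takao}.
The count of arcs across a rectangle in Lemma~\ref{stack}~(2) comes from \cite[Lemma~13]{Koda-Takao}, which is modeled on \cite[Lemma~4.5]{Lustig-Moriah}.
What we add is the diameter bound, obtained by treating a whole parallel family at once, and the use of several systems $\cE $, which makes a count of arcs sufficient.

\section{Definitions}\label{definitions}

This section states the two conditions of \cite[Subsection~2.2]{Koda-Takao}, changing only the notation.

Let $(\cD ,\cD ^\ast )$ be a diagram.
Cutting $H$ along $\cD $ produces the {\it balls} of $\cD $.
Each $D\in \cD $ leaves two copies $D^-$ and $D^+$ on their boundaries, which we call {\it faces}.
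Every ball has at least three faces, because the disks are essential and non-parallel and $g\geq 2$.
The same terms apply to $\cD ^\ast $.

A {\it rectangle of type} $(a,b;a^\ast ,b^\ast )$ is a four-sided disk region of $\Sigma $ cut along $\partial \cD \cup \partial \cD ^\ast $, with two opposite edges on the faces $a,b$ of $\cD $ and the other two on the faces $a^\ast ,b^\ast $ of $\cD ^\ast $.
A {\it rectangle of type} $(a,D,b;a^\ast ,b^\ast )$ is the union of rectangles of types $(a,D^-;a^\ast ,b^\ast )$ and $(D^+,b;a^\ast ,b^\ast )$ along a common edge in $\partial D$.

A graph is {\it $2$-connected} if the removal of any one vertex leaves a connected graph.
Our graphs have at least three vertices, so this implies connectedness.
Let $\sigma $ be a symbol $(a,b)$ or $(a,D,b)$, and $B^\ast $ be a ball of $\cD ^\ast $.
Let $\cK (\sigma ,B^\ast )$ be the graph on the faces of $B^\ast $ in which $a^\ast $ and $b^\ast $ are adjacent when a rectangle of type $(\sigma ;a^\ast ,b^\ast )$ exists.
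We call $\sigma $ {\it full} if $\cK (\sigma ,B^\ast )$ is $2$-connected for every $B^\ast $.
The full symbols are the edges of the following graphs.
\begin{itemize}
\item For a ball $B$ of $\cD $, the vertices of $\cG _B$ are the faces of $B$.
Two of them, $a$ and $b$, are adjacent if $(a,b)$ is full.
\item For $D\in \cD $, let $\varLambda _\pm $ be the set of faces, other than $D^\pm $, of the ball containing $D^\pm $.
The vertex set of $\cH _D$ is the disjoint union $\varLambda _-\sqcup \varLambda _+$.
Vertices $a,b$ in the same part are adjacent if $(a,b)$ is full, and vertices $a\in \varLambda _-$, $b\in \varLambda _+$ are adjacent if $(a,D,b)$ is full.
\end{itemize}
\begin{definition}
The diagram satisfies the {\it rectangle condition} if every $\cG _B$ is $2$-connected.
It satisfies the {\it double rectangle condition} if every $\cH _D$ is connected after the removal of any one vertex of $\varLambda _-$ together with any one vertex of $\varLambda _+$, and if the same holds with $\cD $ and $\cD ^\ast $ exchanged.
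\end{definition}

\begin{lemma}\label{implication}
The double rectangle condition implies the rectangle condition.
\end{lemma}
\begin{proof}
Let $a$ be a face of a ball $B$.
Choose another face of $B$, say $D^-$ after renaming signs.
Remove from $\cH _D$ the vertex $a\in \varLambda _-$ and one vertex of $\varLambda _+$, which leaves a connected graph.
Send the remaining vertices of $\varLambda _-$ to themselves and those of $\varLambda _+$ to $D^-$.
This map is onto the vertices of $\cG _B-a$.
It takes each edge to an edge or a vertex, since $(b,D^-)$ is full whenever $(b,D,b')$ is.
Hence $\cG _B-a$ is connected.
\end{proof}

Under the rectangle condition, every curve of the diagram contains an edge of a rectangle, and so crosses another curve.
In particular, no two of the curves are isotopic.
Since $\cG _B$ is connected, the faces of $B$ and the arcs of $\partial \cD ^\ast $ form a connected subset of the sphere $\partial B$.
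Thus all regions of the diagram are disks.

\section{Proofs}\label{proofs}

We use the following standard facts.
See \cite[Sections~1.2 and~2.3]{Farb-Margalit} for the first two.
The third is the usual innermost circle argument in an irreducible manifold.
\begin{itemize}
\item[(F1)] Finitely many essential simple closed curves on $\Sigma $ can be isotoped so that each pair intersects essentially and there are no triple points, for instance by slightly perturbing hyperbolic geodesics.
Curves that intersect essentially realize their geometric intersection number.
\item[(F2)] A diagram in which no two curves are isotopic is determined, up to an isotopy of $\Sigma $, by the isotopy classes of its curves.
In particular, applying (F1) preserves the conditions of Section~\ref{definitions}.
\item[(F3)] Two families of disjoint disks in a handlebody, with transverse boundaries, can be isotoped relative to their boundaries to meet transversely in arcs only.
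Disk systems with isotopic boundaries are isotopic.
\end{itemize}

Let $c$ be a simple closed curve on the boundary of a ball of $\cD $.
Suppose that $c$ meets the faces in at most one arc, and that each side of $c$ contains an entire face.
We call the part of $c$ lying in $\Sigma $ a {\it wave} with respect to $\cD $, so a wave may be closed.
Let $C$ be an essential simple closed curve intersecting $\partial \cD $ essentially.
If $C$ misses $\partial \cD $, then it is a wave.
A subarc of $C$ that runs on one ball from a face back to the same face is also a wave, for otherwise it would cut off a bigon.
If $C$ is a meridian of $H$, then one of these cases occurs, by (F3) and an outermost arc in the disk bounded by $C$.

Let $\widetilde{H}$ be the universal cover of $H$.
We call the lifts of the disks of $\cD $ {\it walls}.
They cut $\widetilde{H}$ into {\it chambers}, and the dual graph is a tree.
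Each chamber is a copy of a ball of $\cD $, and its faces are distinct walls.
The two chambers adjacent to a wall over $D$ form a ball, called a {\it double chamber}.
Its {\it faces} are the walls in its boundary, and they correspond to the vertices of $\cH _D$.

\subsection{Strong irreducibility}\label{proof_irreducibility}

From here on, the rectangles enter only through the following lemma.
\begin{lemma}\label{one_side}
Let $\gamma $ be a meridian of $H^\ast $ intersecting $\partial \cD $ and $\partial \cD ^\ast $ essentially, and $\widetilde{\gamma }$ be its full preimage in $\widetilde{H}$.
Let $c$ be a simple closed curve on $\partial U$ disjoint from $\widetilde{\gamma }$, where either
\begin{itemize}
\item[(1)] the rectangle condition holds, $U$ is a chamber, and $c$ meets at most one face of $U$; or
\item[(2)] the double rectangle condition holds, $U$ is a double chamber, and $c$ meets exactly two faces of $U$, one in each chamber.
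\end{itemize}
Then the faces of $U$ missed by $c$ all lie on the same side of $c$.
In particular, under the rectangle condition, $\gamma $ meets every wave with respect to $\cD $.
\end{lemma}
\begin{proof}
The faces missed by $c$ span a connected subgraph of the relevant graph $\cG _B$ or $\cH _D$.
It therefore suffices to join any two adjacent vertices $a,b$ by an arc of $\widetilde{\gamma }$ in $\partial U$.
Let $\sigma $ be the full symbol that makes them adjacent.
The meridian $\gamma $ contains a wave $\omega $ with respect to $\cD ^\ast $, lying on some ball $B^\ast $.
Since $\cK (\sigma ,B^\ast )$ is $2$-connected, it has an edge joining two faces $a^\ast ,b^\ast $ that miss $\omega $ and lie on opposite sides of it.
Take a rectangle of type $(\sigma ;a^\ast ,b^\ast )$.
The wave misses its edges on $a^\ast $ and $b^\ast $ and separates them, so a subarc of $\omega $ crosses the rectangle between the other two edges.
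The rectangle lifts to $\partial U$ with those two edges on $a$ and $b$, and the subarc lifts to the required arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irreducibility}]
Apply (F1) to the diagram together with meridians $C$ of $H$ and $\gamma $ of $H^\ast $.
Then $C$ contains a wave with respect to $\cD $, which meets $\gamma $ by Lemma~\ref{one_side}.
Hence $i(C,\gamma )>0$.
\end{proof}

\subsection{The bound on intersection numbers}\label{proof_bound}

Let $\cD $, $\cD ^\ast $, $\cE $, $\gamma $ and $n$ be as in Theorem~\ref{bound}.
The rectangle condition holds by Lemma~\ref{implication}.
Apply (F1) to all the curves, and then (F3) so that $\cD \cap \cE $ consists of arcs.
By Theorem~\ref{irreducibility}, every curve of $\partial \cE $ meets $\gamma $.
Thus $\partial \cE \setminus \gamma $ consists of $n$ open intervals, which we call {\it gaps}.
\begin{lemma}\label{gap}
A lift of a gap to $\widetilde{H}$ meets each wall at most once.
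\end{lemma}
\begin{proof}
The lift traces a walk in the tree dual to the walls.
If it crosses a wall twice, then the walk backtracks, so a subarc enters and leaves some chamber through the same face.
This gives a wave disjoint from $\gamma $, contrary to Lemma~\ref{one_side}.
\end{proof}

Each disk of $\cE $ lifts homeomorphically, and each arc of $\cD \cap \cE $ lifts into one wall.
By Lemma~\ref{gap}, the ends of such an arc lie in two different gaps.
We call the set of all arcs joining a given pair of gaps a {\it stack}, if it is non-empty.
In a disk of $\cE $ with $m$ gaps, the stacks correspond to distinct, non-crossing sides and diagonals of an $m$-gon, and so number at most $2m$.
There are therefore at most $2n$ stacks in all.

Fix $D\in \cD $.
The arcs of $D\cap \cE $ cut $D$ into {\it pieces}.
Let $T$ be the dual tree, with a vertex for each piece and an edge for each arc.
\begin{lemma}\label{stack}
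A stack contains
\begin{itemize}
\item[(1)] at most two of the edges at any vertex of $T$, and
\item[(2)] at most two of the edges of any simple path in $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Let the stack lie in $E\in \cE $ and join the gaps $I$ and $J$.
Number its arcs $\alpha _1,\ldots ,\alpha _k$ in order along $I$, including those outside $D$.
We may assume that $k\geq 3$.

(1)
Suppose that a piece $P$ is adjacent to three of the arcs.
Along two of them, $P$ approaches $E$ from the same side.
Lift $D$ to a wall $W$.
The lift of $P$ lies in a single chamber of the system $\cE $, and that chamber has at most one face over each side of $E$.
Hence the two lifted arcs lie in the same lift of $E$.
There the lift of $I$ meets $W$ twice, contrary to Lemma~\ref{gap}.

(2)
Lift $E$ to $\widetilde{H}$, keeping the notation, and call its two sides {\it upper} and {\it lower}.
By Lemma~\ref{gap}, the arcs $\alpha _j$ lie in distinct walls $W_j$.
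Let $R_j\subset E$ be the rectangle bounded by $\alpha _j$, $\alpha _{j+1}$ and subarcs of $I$ and $J$, as in Figure~\ref{fig_stack}.
It contains no further intersection arc, since such an arc would join $I$ to $J$ and belong to the stack.
So $R_j$ is properly embedded in a chamber $B_j$, and cuts it into an upper half and a lower half.
Call the faces of $B_j$ other than $W_j$ and $W_{j+1}$ {\it free}.
There is at least one free face, and each lies in one of the two halves.

For $1<j<k$, the curve $\partial (R_{j-1}\cup R_j)$ lies on the boundary of the double chamber $B_{j-1}\cup B_j$, and meets only the faces $W_{j-1}$ and $W_{j+1}$.
It misses $\widetilde{\gamma }$, because it meets $\partial \widetilde{H}$ only in $I\cup J$.
By Lemma~\ref{one_side}~(2), the free faces of $B_{j-1}$ and $B_j$ are all upper or all lower.
As every $B_j$ has a free face, this side is the same for all $j$.
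We may assume that it is the upper side.

Let $\beta _j$ be the closed arc of $\partial W_j$ cut off by $\alpha _j$ on the lower side.
The lower half of $B_j$ has no free face, so it meets $\partial \widetilde{H}$ in a rectangle $Q_j$ bounded by $\beta _j$, $\beta _{j+1}$ and subarcs of $I$ and $J$.
The curves of $\partial \cE $ are essential and form no bigon with $\partial \cD $, so their preimage meets $Q_j$ only in arcs running from $\beta _j$ to $\beta _{j+1}$.
Projecting to $H$, we conclude that
\begin{equation}\label{equal}
\text{the arcs $\beta _1,\ldots ,\beta _k$ all contain the same number of points of $\partial \cE $.}\tag{$\ast $}
\end{equation}

Now suppose that three of the $\alpha _j$ lie in $D$ and on one simple path in $T$.
Direct each of these three edges toward the side of $\alpha _j$ in $D$ that contains $\beta _j$.
Two of them point the same way along the path, and so $\beta _p\subset \beta _q$ for some $p\neq q$.
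The ends of $\beta _q$ lie in $\partial \cE $ but not in $\beta _p$, which contradicts \eqref{equal}.
\end{proof}

\begin{figure}[ht]
\begin{picture}(340,85)(0,8)
\thicklines
\put(10,25){\line(1,0){120}}
\put(10,80){\line(1,0){120}}
\multiput(25,25)(30,0){4}{\line(0,1){55}}
\multiput(10,25)(120,0){2}{\circle*{4}}
\multiput(10,80)(120,0){2}{\circle*{4}}
\put(136,22){$I$}
\put(136,77){$J$}
\put(20,14){$\alpha _1$}
\put(50,14){$\alpha _2$}
\put(80,14){$\alpha _3$}
\put(110,14){$\alpha _4$}
\put(34,50){$R_1$}
\put(64,50){$R_2$}
\put(94,50){$R_3$}
\put(172,48){\line(1,0){151}}
\put(327,45){$E$}
\multiput(180,25)(45,0){4}{\line(0,1){55}}
\multiput(202,65)(45,0){3}{\oval(22,12)}
\thinlines
\put(180,25){\line(1,0){135}}
\put(180,80){\line(1,0){135}}
\put(173,13){$W_1$}
\put(218,13){$W_2$}
\put(263,13){$W_3$}
\put(308,13){$W_4$}
\put(196,34){$Q_1$}
\put(241,34){$Q_2$}
\put(286,34){$Q_3$}
\end{picture}
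\caption{On the left, a stack in $E$, with dots marking points of $\gamma $.
On the right, the chambers $B_j$ with $E$ and the walls $W_j$ seen edge-on, and with ovals marking free faces.}
\label{fig_stack}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{bound}]
By Lemma~\ref{stack}, the vertices of $T$ have degree at most $4n$, and the diameter of $T$ is at most $4n$.
Some vertex is therefore within distance $2n$ of all the others, and the number of edges is at most
\begin{equation*}
4n\sum _{j=0}^{2n-1}(4n-1)^j\leq (4n)^{2n}.
\end{equation*}
Each edge accounts for two points of $\partial D\cap \partial \cE $.
\end{proof}

\subsection{Finiteness of disk systems}\label{proof_finiteness}

It remains to apply the bound to enough systems $\cE $ to fill the surface.

\begin{proof}[Proof of Theorem~\ref{finiteness}]
Regard $H$ as a regular neighborhood of a trivalent graph without loops, such as a cycle of length $2g-2$ with every second edge doubled.
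Let $\cE _0$ be the disk system dual to the edges, so that $\partial \cE _0$ is a pants decomposition.
Gluing the two balls adjacent to a disk $E\in \cE _0$ along $E$ gives a ball with four faces, which $E$ divides into two pairs.
Choose a disk $E'$ in this ball that divides them into two pairs differently.
Then $i(\partial E,\partial E')>0$, and replacing $E$ by $E'$ in $\cE _0$ gives another disk system.

Fix a hyperbolic metric on $\Sigma $, and let $\Gamma $ be the union of the geodesics isotopic to the curves $\partial E$ and $\partial E'$ for $E\in \cE _0$.
An essential simple closed curve that misses the pants decomposition is isotopic to some $\partial E$, and so meets $\partial E'$.
Hence the graph $\Gamma $ cuts $\Sigma $ into disks.

Fix a meridian $\gamma $ of $H^\ast $, and apply Theorem~\ref{bound} to the $3g-2$ disk systems above.
We obtain a constant $N$ such that, whenever $(\cD ,\cD ^\ast )$ satisfies the double rectangle condition, each curve of $\partial \cD $ is isotopic to one that avoids the vertices of $\Gamma $ and crosses its edges at most $N$ times.
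The cyclic sequence of the edges crossed, with the directions of crossing, determines such a curve up to homotopy, and hence up to isotopy.
So the curves of $\partial \cD $ come from a finite set of isotopy classes, and by (F3) there are only finitely many possibilities for $\cD $.
The double rectangle condition is symmetric in $\cD $ and $\cD ^\ast $, so the same holds for $\cD ^\ast $.
\end{proof}

\end{document}
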